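\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}

\title{Double-cone blow-ups for the double obstacle problem:\\ a short proof of uniqueness and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the planar double obstacle problem with quadratic obstacles that touch only at the origin. Aleksanyan classified the blow-ups, and proved that a double-cone blow-up is unique and that the nearby free boundary is made of four $C^{1,\gamma}$-curves.

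We give a short proof of these results. A linear combination of $z$ and the complex gradient of the solution maps one half of the noncoincidence set conformally onto an exact sector, and Schwarz reflection gives a convergent series for the inverse map. No flatness improvement and no free boundary regularity theory are needed. The series also gives a better rate of convergence and, when the curves meet at right angles, their analyticity up to the origin.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p^1\leq p^2$ be two obstacles in the plane. The double obstacle problem asks for the function of least Dirichlet energy that lies between them and has prescribed boundary values. We are concerned with quadratic obstacles that meet at exactly one point and satisfy $\lambda_1:=\Delta p^1<0<\lambda_2:=\Delta p^2$. After a rigid motion and the subtraction of a harmonic polynomial they read
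\begin{equation}\label{obstacles}
p^j(x)=a_jx_1^2+c_jx_2^2,\qquad a_1<a_2,\quad c_1<c_2,\quad a_1+c_1<0<a_2+c_2 .
\end{equation}
By a \emph{solution} we mean a function $u\in W^{2,2}_{loc}$ satisfying the Euler--Lagrange equation
\begin{equation}\label{equation}
p^1\leq u\leq p^2,\qquad \Delta u=\lambda_1\chi_{\{u=p^1\}}+\lambda_2\chi_{\{u=p^2\}}\quad\text{a.e.}
\end{equation}
The noncoincidence set and the free boundaries are
\[
\Omega:=\{p^1<u<p^2\},\qquad \varGamma:=\partial\Omega,\qquad \varGamma_j:=\partial\{u\neq p^j\},
\]
so that $\varGamma_j=\varGamma\cap\{u=p^j\}$ away from the origin. We write $u_r(x):=u(rx)/r^2$. A \emph{blow-up} of $u$ is a locally uniform limit of $u_{r_n}$ with $r_n\to0$. A \emph{homogeneous solution} is a solution in $\R^2$ that is homogeneous of degree two. It is a \emph{halfspace solution} if it equals $p^j-\frac{\lambda_j}{2}(x\cdot e)_+^2$ for a unit vector $e$. It is a \emph{double-cone solution} if both coincidence sets are closed sectors of positive opening.

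Double-cone solutions were introduced by Aleksanyan \cite{Al}. Her main theorem says that a double-cone blow-up is unique, and that the free boundary then consists locally of four $C^{1,\gamma}$-curves. The proof linearises around a best approximating double-cone solution and iterates the resulting flatness improvement. It then invokes quantitative estimates for the classical obstacle problem at the free boundary points near the origin. Acute, right and obtuse angles require different arguments. We know of no other proof.

Our proof uses complex analysis, which has a long history in the problem with one obstacle; see Lewy and Stampacchia \cite{LS}, Caffarelli and Rivi\`ere \cite{CR}, and Sakai \cite{Sa}. Taking derivatives of the solution as coordinates is the hodograph method \cite{KN}, a conformal version of which is used in \cite{DSV}. The construction closest to ours is that of Ferreri, Spolaor and Velichkov \cite[Section 6]{FSV}. For one obstacle, they form two holomorphic functions that are linear in $x$ and $\nabla u$, and use one of them as a coordinate near a free boundary already known to consist of $C^1$-graphs. Reflection at a corner of a free boundary is used in \cite{DDF}. In our setting the argument principle inverts the map with no prior knowledge of the regularity of $\varGamma$.

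\subsection{Summary of the results}

Section 2 collects three standard lemmas, and Section 3 classifies the blow-ups by intersecting two circles. As in \cite{Al}, there are three cases. We denote by $\vartheta$ the common opening of the two sectors in which a double-cone solution is harmonic.

\textbf{\textit{Case 1:}} $a_1+c_2=a_2+c_1=0$. The double-cone solutions form a continuous family, and $\vartheta=\pi/2$. In Section 4 we use this family as barriers. A solution that is close to a double-cone solution at one scale is then close to it at all smaller scales.

\textbf{\textit{Case 2:}} $(a_1+c_2)(a_2+c_1)<0$. There are four double-cone solutions, and $\vartheta\neq\pi/2$. In Section 5 closeness to a double-cone blow-up at all small scales is deduced from this finiteness.

\textbf{\textit{Case 3:}} All other coefficients. No double-cone solution exists.

Section 6 treats Cases 1 and 2 together and contains the main result, Theorem \ref{main} with Corollary \ref{maincor}. \emph{If a double-cone solution $\mu$ is a blow-up of $u$, then $\|u_r-\mu\|_{L^\infty(B_1)}=O(r^\kappa)$, and near the origin $\varGamma$ consists of four $C^{1,\gamma}$-graphs}, where
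\begin{equation}\label{kappa}
\kappa:=\begin{cases}\pi/\vartheta-2,&\text{if }\vartheta<\pi/2,\\ 2\pi/\vartheta-2,&\text{if }\vartheta\geq\pi/2,\end{cases}
\qquad\gamma:=\min(\kappa,1).
\end{equation}
The idea is the following. To study $u$ near one harmonic sector of $\mu$, subtract the polynomial $q$ with which $\mu$ agrees in the \emph{other} one. Both $q-p^1$ and $p^2-q$ are squares of linear functions, so $\nabla(u-q)$ maps each coincidence set of $u$ into a line. This map therefore straightens both free boundaries at once.

In the numbering of the arXiv version of \cite{Al}, our Theorem \ref{classification} is Theorem 3.8, and our main result contains Proposition 4.8, Corollary 4.9 and Theorems 4.10, 5.1 and 5.3. The exponents obtained there are smaller than $\min(\kappa,1)$. We do not discuss the free boundary at points with polynomial or halfspace blow-ups. No result of \cite{Al} is used in the proofs.

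\section{Comparison and Weiss' energy functional}

A solution lies between the obstacles and has bounded Laplacian. By interior $W^{2,p}$-estimates, the solutions in a given open set are therefore precompact in $C^1_{loc}$. On $\{u=p^j\}$ we have $\nabla u=\nabla p^j$ everywhere and $D^2u=D^2p^j$ almost everywhere. Hence the equation in \eqref{equation} only says that $u$ is harmonic in $\Omega$, and limits of solutions are solutions.

We shall use twice that a continuous nonnegative function is subharmonic if it is subharmonic on its positivity set.

\begin{lemma}\label{comparison}
Let $u,v$ be solutions in $B_2$. If $u\leq v$ on $\partial B_1$, then $u\leq v$ in $B_1$. In any case,
\[
\|u-v\|_{L^\infty(B_1)}+\|\nabla(u-v)\|_{L^2(B_1)}\leq C\|u-v\|_{L^2(B_2)}
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
In $\{u>v\}$ we have $u>p^1$ and $v<p^2$, so $\Delta u\geq0\geq\Delta v$. Thus $(u-v)_+$ is subharmonic, and so is $(v-u)_+$. Apply the maximum principle, the mean value inequality and Caccioppoli's inequality.
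\end{proof}

The next lemma is the usual nondegeneracy argument, see \cite{Caf}.

\begin{lemma}\label{stability}
Let $v$ be a solution in $B_2$, let $\sigma>0$, and let $K_j$ be a compact subset of the interior of $\{v=p^j\}\setminus\{0\}$, $j=1,2$. Every solution $u$ sufficiently close to $v$ in $L^2(B_2)$ satisfies $\|u-v\|_{C^1(\overline{B_1})}\leq\sigma$, and $u=p^j$ on $K_j$.
\end{lemma}

\begin{proof}
By compactness, closeness in $L^2(B_2)$ implies closeness in $C^1_{loc}(B_2)$. For the second claim let $j=1$, the other case being symmetric. Choose $d>0$ so that the closed $d$-neighbourhood of $K_1$ lies in $\{v=p^1\}\setminus\{0\}$. If $u$ is close to $v$, then $u<p^2$ and $u-p^1\leq|\lambda_1|d^2/4$ in this neighbourhood. Suppose that $u(y)>p^1(y)$ for some $y\in K_1$. The function $u-p^1-|\lambda_1||x-y|^2/4$ is harmonic in $B_d(y)\cap\{u>p^1\}$, nonpositive on the boundary of this set, and positive at $y$. This is impossible.
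\end{proof}

Since the obstacles are homogeneous, the function $w:=x\cdot\nabla u-2u$ satisfies
\begin{equation}\label{w}
w=0\ \text{ outside }\Omega,\qquad \dot u_r(x):=\frac{d}{dr}u_r(x)=\frac{w(rx)}{r^3}.
\end{equation}
For this reason the functional of Weiss \cite{We} needs no terms involving $\lambda_j$.

\begin{lemma}\label{weiss}
For a solution $u$ the quantity
\[
W(u,r):=\int_{B_1}|\nabla u_r|^2-2\int_{\partial B_1}u_r^2
\]
is nondecreasing in $r$, and it is constant only if $u$ is homogeneous of degree two. Every blow-up $u_0$ of $u$ is a homogeneous solution, and $W(u_0,1)=W(u,0+)$.
\end{lemma}

\begin{proof}
By \eqref{w}, $\dot u_r\Delta u_r=0$ a.e., and $\partial_\nu u_r-2u_r=r\dot u_r$ on $\partial B_1$. An integration by parts gives
\[
\frac{d}{dr}W(u,r)=-2\int_{B_1}\dot u_r\Delta u_r+2\int_{\partial B_1}\dot u_r(\partial_\nu u_r-2u_r)=2r\int_{\partial B_1}\dot u_r^2 .
\]
If $u_{r_n}\to u_0$, then $W(u_0,R)=\lim W(u,Rr_n)=W(u,0+)$ for every $R>0$.
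\end{proof}

We also record that, for a homogeneous solution $\mu$,
\begin{equation}\label{scaling}
\|u_r-\mu\|_{L^2(B_2)}=r^{-3}\|u-\mu\|_{L^2(B_{2r})}.
\end{equation}

\section{Characterisation of blow-ups}

From now on $z=x_1+ix_2=|z|e^{i\theta}$ and $\partial:=\frac12(\partial_{x_1}-i\partial_{x_2})$. In this notation
\[
p^j=\re(b_jz^2)+\frac{\lambda_j}{4}|z|^2,\qquad \partial p^j=b_jz+\frac{\lambda_j}{4}\bar z,\qquad b_j:=\frac{a_j-c_j}{2}.
\]

\subsection{Harmonic forms touching the obstacles}

If $|z|^2f(\theta)$ is harmonic in a sector, then $f''+4f=0$. So this function is a \emph{harmonic form} $q=\re(kz^2)$ with $k\in\mathbb C$, and $\partial q=kz$. We say that $q$ \emph{touches} $p^j$ along the line $\ell=\R e^{i\theta_j}$ if $q-p^j$ and its gradient vanish on $\ell$. This happens exactly when
\begin{equation}\label{circle}
k=b_j+\frac{\lambda_j}{4}e^{-2i\theta_j},
\end{equation}
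and then $q=p^j-\frac{\lambda_j}{2}\dist(\cdot,\ell)^2$. In particular, for a given $j$, the form and the line determine each other. A form touching both obstacles lies strictly between them outside the two lines.

The points \eqref{circle} fill a circle, with diameter $[a_1,-c_1]$ for $j=1$ and $[-c_2,a_2]$ for $j=2$. These intervals overlap, by \eqref{obstacles}. In Case 1 the circles coincide. In Case 2 the endpoints interlace, so the circles meet at two nonreal conjugate points. In Case 3 one interval is properly contained in the other, so the circles have at most one common point.

At a common point $4(b_1-b_2)=\lambda_2e^{-2i\theta_2}-\lambda_1e^{-2i\theta_1}$. Taking absolute values, we find
\begin{equation}\label{angle}
\cos^2(\theta_1-\theta_2)=\frac{(\lambda_1+\lambda_2)^2-16(b_1-b_2)^2}{4\lambda_1\lambda_2}=\frac{(a_1+c_2)(a_2+c_1)}{(a_1+c_1)(a_2+c_2)}=:A .
\end{equation}

\begin{example}\label{family}
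In Case 1 we have $b_1=b_2$ and $\lambda_1=-\lambda_2$. Subtracting $\re(b_1z^2)$ and multiplying by a constant, we may take $p^1=-|z|^2$ and $p^2=|z|^2$. For $0<\beta<\pi/2$ and $|\theta|\leq\pi$ put
\[
\mu_\beta:=|z|^2m(|\theta|-\beta),\qquad
m(t):=\begin{cases}-1,&t\leq0,\\-\cos2t,&0\leq t\leq\pi/2,\\ 1,&t\geq\pi/2.\end{cases}
\]
The functions $\mu_\beta$ and their rotations are double-cone solutions, and $\mu_\beta$ decreases as $\beta$ grows.
\end{example}

\subsection{Double-cone solutions}

\begin{theorem}\label{classification}
A homogeneous solution $\mu$ is a polynomial, a halfspace solution or a double-cone solution. In the last case the sectors $\cC_j:=\{\mu=p^j\}$ have openings less than $\pi$. They are separated by two open sectors $\cS_\pm$ of the same opening $\vartheta<\pi$, where $\cos^2\vartheta=A$, and
\[
\mu=\re(k_\pm z^2)\ \text{ in }\cS_\pm,\qquad k_+\neq k_- .
\]
In Case 1 the double-cone solutions are those of Example \ref{family}. There are exactly four in Case 2, and none in Case 3.
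\end{theorem}

\begin{proof}
Assume that $\mu$ is not a polynomial, and consider the maximal open sectors in which it is harmonic. In each of them $\mu$ is a harmonic form that touches an obstacle along each edge. If it is the same obstacle for both edges, the sector is a halfplane. Otherwise we call the sector a \emph{bridge}. By \eqref{angle} only finitely many openings are possible, so the number of harmonic sectors is finite. Two of them cannot share an edge, since by \eqref{circle} they would carry the same form. Thus they alternate with coincidence sectors of positive opening.

If there is no bridge, there is room for only one harmonic sector, and $\mu$ is a halfspace solution. Otherwise the number of bridges is even, since the obstacle changes exactly at the bridges. Call the sectors between consecutive bridges \emph{gaps}. We claim that there are two bridges, and that all bridges and gaps have openings less than $\pi$.

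In Cases 1 and 3 we have $A\leq0$, so the opening of a bridge is an odd multiple of $\pi/2$. Hence there are two bridges, both of opening $\pi/2$, and the claim follows.

In Case 2 there are two forms touching both obstacles, in directions $(\theta_1,\theta_2)$ and $(-\theta_1,-\theta_2)$. The imaginary part of \eqref{circle} shows that $\sin2\theta_1\sin2\theta_2<0$. So the edges of a bridge lie in different open quadrants. The same holds for a gap, whose edges are distinct rays of the lines $\R e^{\pm i\theta_j}$ for one $j$. Thus every bridge and every gap has a coordinate half-axis in its interior. There are only four half-axes, so there are two bridges and two gaps, each containing exactly one half-axis. This proves the claim.

By the claim the gaps contain no halfplane, so they are the coincidence sets, and $\mu$ is a double-cone solution. The forms in the two bridges touch $p^1$ along different lines, so $k_+\neq k_-$. This excludes Case 3. By \eqref{circle}, $\mu$ is determined by its sectors, which in Case 1 gives Example \ref{family}.

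In Case 2, $\cC_1$ is the sector cut out by the lines $\R e^{\pm i\theta_1}$ around one half-axis, and $\cC_2$ is cut out by $\R e^{\pm i\theta_2}$ around the opposite half-axis. By symmetry the bridges have equal openings. Conversely, each of the four choices of a half-axis gives a solution. Indeed, the edges of each remaining sector lie in adjacent quadrants, so one and the same form touches the obstacles along them.
\end{proof}

In particular, a homogeneous solution is a double-cone solution as soon as both of its coincidence sets have interior points.

\section{Uniqueness of blow-ups, Case 1}

In this section and the next we establish, for a given $\varepsilon>0$, the property
\begin{equation}\label{allscales}
\|u_r-\mu\|_{L^2(B_2)}\leq\varepsilon\qquad\text{for all }0<r\leq1 .
\end{equation}
In Case 1 the comparison principle suffices. For a different comparison approach to a planar free boundary, see \cite{SW}.

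\begin{proposition}\label{case1}
Let $\mu$ be a double-cone solution in Case 1, and let $\varepsilon>0$. There is $\delta>0$ such that \eqref{allscales} holds for every solution $u$ in $B_2$ with $\|u-\mu\|_{L^2(B_2)}\leq\delta$.
\end{proposition}

\begin{proof}
We may assume that $\mu=\mu_\beta$. Let $0<2\eta<\min(\beta,\pi/2-\beta)$. We claim that, for small $\delta$,
\begin{equation}\label{trap}
\mu_{\beta+2\eta}\leq u\leq\mu_{\beta-2\eta}
\end{equation}
on $\partial B_1$. Consider the upper bound and put $t:=|\theta|-\beta$. Where $t\leq-\eta$, Lemma \ref{stability} gives $u=p^1$. Where $t\geq\pi/2-2\eta$, we have $\mu_{\beta-2\eta}=p^2$. On the remaining arcs $\mu_{\beta-2\eta}-\mu=m(t+2\eta)-m(t)$ has a positive lower bound, while $u-\mu$ is uniformly small. The lower bound in \eqref{trap} is symmetric.

By Lemma \ref{comparison}, \eqref{trap} holds in $B_1$, so $|u-\mu|\leq4\eta|z|^2$ there. If $\eta$ is small, this gives \eqref{allscales} for $r\leq1/2$. For $r\geq1/2$ use \eqref{scaling}.
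\end{proof}

If $\mu$ is a blow-up of $u$, then for every $\varepsilon$ the proposition applies to some rescaling of $u$. Hence $u_r\to\mu$ as $r\to0$.

\begin{remark}
Here and in Theorem \ref{main}, $\delta$ has to depend on $\mu$. The solution $-|z|^2+2(-x_1-t)_+^2$ equals $p^1$ near the origin, yet it is arbitrarily close to $\mu_\beta$ when $t>0$ and $\pi/2-\beta$ are small.
\end{remark}

\section{Uniqueness of blow-ups, Case 2}

As in \cite[Section 5]{Al}, we use that the double-cone solutions are isolated.

\begin{proposition}\label{case2}
Let $\mu$ be a double-cone solution in Case 2, and let $\varepsilon>0$. There is $\delta>0$ such that \eqref{allscales} holds for every solution $u$ in $B_2$ that has $\mu$ as a blow-up and satisfies $\|u-\mu\|_{L^2(B_2)}\leq\delta$.
\end{proposition}

\begin{proof}
By Lemma \ref{stability} and Theorem \ref{classification}, a homogeneous solution close to $\mu$ is one of the four double-cone solutions. Decreasing $\varepsilon$, we may thus assume that no other homogeneous solution lies within distance $\varepsilon$ of $\mu$ in $L^2(B_2)$.

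Suppose that the statement fails along a sequence $u^n\to\mu$. By continuity in $r$ there are $r_n\leq1$ with $\|u^n_{r_n}-\mu\|_{L^2(B_2)}=\varepsilon$, and $r_n\to0$ by \eqref{scaling}. A subsequence of $u^n_{r_n}$ converges in $C^1_{loc}(\R^2)$ to a solution $v$ with $\|v-\mu\|_{L^2(B_2)}=\varepsilon$. For $R>0$ and large $n$, Lemma \ref{weiss} gives
\[
W(\mu,1)=W(u^n,0+)\leq W(u^n,Rr_n)\leq W(u^n,1)\longrightarrow W(\mu,1).
\]
So $W(v,R)$ is constant and $v$ is homogeneous, contrary to the choice of $\varepsilon$.
\end{proof}

Again it follows that $u_r\to\mu$ whenever $\mu$ is a blow-up of $u$.

\section{Regularity of the free boundary}

Let $\mu$ be a double-cone solution, and let $u$ be a solution in $B_2$ satisfying \eqref{allscales}, with a small $\varepsilon=\varepsilon(\mu)$ to be fixed below. The diagonal form \eqref{obstacles} is no longer needed, so we rotate the plane until the positive real axis bisects $\cC_1$. Let $\cS_+$ be the upper harmonic sector. Its edges are spanned by unit vectors $e_1$ and $e_2=e^{i\vartheta}e_1$. The edges of $\cC_j$ are spanned by $e_j$ and $\bar e_j$, which are linearly independent over $\R$.

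\subsection{A conformal map onto a sector}

Put
\[
F(z):=\frac{\partial u(z)-k_-z}{k},\qquad k:=k_+-k_-\neq0,
\]
and let $F_\mu$ be the same expression with $\mu$ in place of $u$. Then $F$ is continuous in $B_2$ and holomorphic in $\Omega$, while $F_\mu(z)=z$ in $\cS_+$ and $F_\mu(z)=0$ in $\cS_-$. Exchanging the roles of $\cS_+$ and $\cS_-$ replaces $F$ by $z-F$ and $e_j$ by $\bar e_j$. It is therefore enough to argue near $\cS_+$.

\begin{lemma}\label{projection}
If $u(z)=p^j(z)$ and $z=se_j+t\bar e_j$ with $s,t\in\R$, then $F(z)=se_j$ and $z-F(z)=t\bar e_j$. The same holds for $\mu$ and $F_\mu$.
\end{lemma}

\begin{proof}
At such a point $\partial u=\partial p^j$. The map $z\mapsto\partial p^j(z)$ is real-linear. Since $\mu\in C^1$, it sends $e_j$ to $k_+e_j$ and $\bar e_j$ to $k_-\bar e_j$.
\end{proof}

\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[thick,blue] (0,0)--(30:2.6) node[right]{$e_1$};
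\draw[thick,blue] (0,0)--(-30:2.6) node[right]{$\bar e_1$};
\draw[thick,red] (0,0)--(120:1.9) node[left]{$e_2$};
\draw[thick,red] (0,0)--(-120:1.9) node[left]{$\bar e_2$};
\node at (80:1.5) {$\cS_+$};
\node at (-80:1.5) {$\cS_-$};
\node at (-1.4,0) {$\cC_2$};
\node at (2.4,-0.5) {$\cC_1$};
\draw[dashed] (2.165,0.35)--(30:1.6);
\fill (2.165,0.35) circle (0.04) node[right]{\small $z$};
\fill (30:1.6) circle (0.04);
\node at (1.15,1.1) {\small $F(z)$};
\end{tikzpicture}

{\footnotesize\textbf{Figure 6.1:} On $\{u=p^j\}$ the map $F$ is the projection onto $\R e_j$ along $\bar e_j$.}
\end{center}

Choose open sectors $T_\pm\supset\overline{\cS_\pm}\setminus\{0\}$, whose closures meet only at the origin, such that $|F_\mu-z|\leq|z|/8$ in $T_+$ and $|F_\mu|\leq|z|/8$ in $T_-$. Apply Lemma \ref{stability} on $\partial B_1$ to each $u_r$. If $\varepsilon=\varepsilon(\mu)$ is small enough, we obtain in $\overline{B_1}$
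\begin{equation}\label{close}
|F-z|\leq\frac{|z|}{4}\ \text{ in }\overline{T_+},\qquad |F|\leq\frac{|z|}{4}\ \text{ in }\overline{T_-},\qquad u=p^j\ \text{ in }\cC_j\setminus(T_+\cup T_-).
\end{equation}
We fix such an $\varepsilon$ and set
\[
D:=T_+\cap B_1,\qquad G:=\{z\in\overline D\cap\Omega:\ |F(z)|<1/2\},\qquad \Sigma:=\cS_+\cap B_{1/2}.
\]

We use the argument principle in its degree form. Let $f$ be continuous in $\overline D$, let $\zeta\notin f(\partial D)$, and let $f$ be holomorphic in a neighbourhood of $f^{-1}(\zeta)$. Then the number of solutions of $f(z)=\zeta$, counted with multiplicity, is the winding number of $f|_{\partial D}$ about $\zeta$.

\begin{lemma}\label{conformal}
The set $G$ is open, and $F$ maps it conformally onto $\Sigma$.
\end{lemma}

\begin{proof}
Let $L:=\R e_1\cup\R e_2$. By \eqref{close} and Lemma \ref{projection}, the two radii of $\partial D$ miss $\Omega$, and $F=F_\mu\in L$ on them. On the arc of $\partial D$ both $F(z)$ and $F_\mu(z)$ are within distance $1/4$ of $z$. Hence $G$ misses $\partial D$ and is open.

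Let $\zeta\in B_{1/2}\setminus L$. By the above, the linear homotopy from $F$ to $F_\mu$ avoids $\zeta$ on $\partial D$, so the two maps have the same winding number about $\zeta$. By Lemma \ref{projection}, each of them takes the value $\zeta$ only in the corresponding noncoincidence set, where it is holomorphic. For $F_\mu$ the relevant set is $\cS_+$, where $F_\mu(z)=z$. Therefore $F$ takes the value $\zeta$ exactly once in $G$ if $\zeta\in\Sigma$, and not at all otherwise.

It remains to show that $F(G)$ misses $L$. Suppose that $F$ equals a constant $\zeta_0$ in some component $V$ of $G$. Then $\partial V$ misses $\Omega$, so by Lemma \ref{projection} it lies in the two lines $\zeta_0+\R\bar e_j$. This is impossible, because the ray from $\zeta_0$ through a point of $V$ outside these lines has to leave the bounded set $V$. Hence $F(G)$ is open. It is contained in $\Sigma\cup L$, whose interior is $\Sigma$.
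\end{proof}

Let $Z:\Sigma\to G$ be the inverse map. By \eqref{close},
\begin{equation}\label{Z}
|Z(\zeta)-\zeta|\leq|\zeta|/3,\qquad\text{and in particular }G\subset B_{2/3}.
\end{equation}
We recall the reflection principle \cite[Theorem 11.14]{Ru}. If a function is holomorphic in an upper half-disc and its imaginary part tends to zero at every point of the diameter, then it extends holomorphically to the disc and is real on the diameter.

\begin{proposition}\label{series}
Let $\alpha:=\pi/\vartheta$. There are real numbers $h_n$ such that
\begin{equation}\label{expansion}
Z(\zeta)=\zeta+\frac1\zeta\sum_{n\alpha\geq2}h_n\Big(\frac{\zeta}{e_1}\Big)^{n\alpha}\quad\text{in }\Sigma,\qquad
|kh_n|\leq C\,2^{n\alpha}\|u-\mu\|_{L^2(B_2)},
\end{equation}
where $n$ runs over integers, $0<\arg(\zeta/e_1)<\vartheta$, and $C$ is an absolute constant.
\end{proposition}

\begin{proof}
Outside $\Omega$, Lemma \ref{projection} gives $F\cdot(z-F)=st\in\R$. So the continuous function
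\[
\Phi:=\im\big(F\cdot(z-F)\big)
\]
is harmonic in $\Omega$ and vanishes elsewhere. Let $H(\zeta):=\zeta\,(Z(\zeta)-\zeta)$, so that $\im H=\Phi\circ Z$. When $\zeta$ tends to a point of $\partial\Sigma\cap B_{1/2}$, all limit points of $Z(\zeta)$ lie outside $\Omega$, by Lemma \ref{conformal} and the continuity of $F$. Hence $\im H(\zeta)\to0$.

In the variable $\tau:=(\zeta/e_1)^\alpha$ the sector $\Sigma$ becomes a half-disc. By reflection, $H=\sum_{n\geq0}h_n\tau^n$ for $|\tau|<2^{-\alpha}$, with real $h_n$. Since $|H|\leq|\zeta|^2/3$ by \eqref{Z}, the terms with $n\alpha<2$ vanish. This is the expansion in \eqref{expansion}.

To bound the coefficients, note that $F_\mu\cdot(z-F_\mu)$ is real everywhere. Thus
\[
\Phi=\im\big((F-F_\mu)(z-F-F_\mu)\big).
\]
By \eqref{close} the last factor has modulus at most $2$ in $\Omega\cap B_1$, so $|k\Phi|\leq|\nabla(u-\mu)|$ in $B_1$. As $|\Phi|$ is subharmonic, the mean value inequality and Lemma \ref{comparison} give
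\[
\sup_\Sigma|k\im H|\leq\sup_{B_{2/3}}|k\Phi|\leq C\|u-\mu\|_{L^2(B_2)}.
\]
The numbers $h_nR^n$ are the Fourier sine coefficients of $\im H$ on the half-circle $|\tau|=R$. Letting $R\to2^{-\alpha}$ completes the proof.
\end{proof}

\subsection{The rate of convergence and the four curves}

\begin{theorem}\label{main}
Let $\mu$ be a double-cone solution, and let $\kappa,\gamma$ be given by \eqref{kappa}. There is $\delta=\delta(\mu)>0$ with the following property. Let $u$ be a solution in $B_2$ with $\|u-\mu\|_{L^2(B_2)}\leq\delta$, and in Case 2 assume also that $\mu$ is a blow-up of $u$.
\begin{enumerate}
\item[(i)] The solution $u$ has a unique blow-up $u_0$. It is a double-cone solution, and
\[
\|u_r-u_0\|_{L^\infty(B_1)}\leq C r^\kappa\|u-\mu\|_{L^2(B_2)}\qquad\text{for }0<r\leq1,
\]
where $C$ depends only on $\vartheta$.
\item[(ii)] In $B_{1/4}$ the free boundary consists of four $C^{1,\gamma}$-graphs $\varGamma_1^\pm,\varGamma_2^\pm$, with $\varGamma_j=\varGamma_j^+\cup\varGamma_j^-$. They start at the origin and are otherwise disjoint. In Case 1 they are real analytic up to and including the origin.
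\item[(iii)] The curves $\varGamma_1^+$ and $\varGamma_2^+$ meet at the angle $\vartheta$, and so do $\varGamma_1^-$ and $\varGamma_2^-$. Both $\varGamma_1$ and $\varGamma_2$ have a corner at the origin, and hence no normal there.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\delta$ by Proposition \ref{case1} or \ref{case2}, so that \eqref{allscales} holds with the $\varepsilon$ fixed above. Write $E:=\|u-\mu\|_{L^2(B_2)}$, and note that $2+\kappa$ is the smallest multiple of $\alpha$ that exceeds $2$.

\textit{(i)} We estimate $w=2\re(z\,\partial u)-2u$. In $G$ we have $\partial u=k_-z+k\zeta$ with $\zeta=F(z)$, so
\[
dw=2\re\big(z\,d(\partial u)-\partial u\,dz\big)=2\re\big(k\,(Z-\zeta Z')\,d\zeta\big).
\]
We insert \eqref{expansion} and integrate from the origin, where $w=0$:
\[
w(Z(\zeta))=2\re\sum_{n\alpha\geq2}\Big(\frac{2}{n\alpha}-1\Big)kh_n\Big(\frac{\zeta}{e_1}\Big)^{n\alpha}.
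\]
The term with $n\alpha=2$, which is present in Case 1, drops out. If $z\in\Omega\cap T_+\cap B_{1/4}$, then $|F(z)|\leq\frac54|z|\leq\frac5{16}$. So $z\in G$, and
\[
|w(z)|\leq CE\sum_{n\alpha>2}\big(2|F(z)|\big)^{n\alpha}\leq CE|z|^{2+\kappa}.
\]
The same argument applies in $T_-$, and $w=0$ outside $\Omega$. Hence $|w|\leq CE|z|^{2+\kappa}$ in $B_{1/4}$, and by \eqref{w}, $|\dot u_r|\leq CEr^{\kappa-1}$ in $B_1$ for $r\leq1/4$. Integrating in $r$ gives the limit $u_0$ and the estimate for $r\leq1/4$. For $1/4\leq r\leq1$, Lemma \ref{comparison} shows that $u_r$ and $u_{1/4}$ are both within $CE$ of $\mu$ in $L^\infty(B_1)$, so the estimate persists. By \eqref{close} both coincidence sets of $u_0$ have interior points, so $u_0$ is a double-cone solution.

\textit{(ii)} The series \eqref{expansion} extends $Z$ continuously to $\overline{\cS_+}\cap B_{1/2}$, and $F(Z(\zeta))=\zeta$ still holds there. Since $(e_2/e_1)^\alpha=-1$, the images of the two edges are the curves
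\begin{equation}\label{curves}
\varGamma_j^+:\quad Z(se_j)=se_j+g_j(s)\,\bar e_j,\qquad g_j(s):=\sum_{n\alpha\geq2}(-1)^{n(j-1)}h_ns^{n\alpha-1},\qquad0\leq s<\tfrac12 .
\end{equation}
They are graphs in the linear coordinates given by $e_j,\bar e_j$. In Case 1 we have $\alpha=2$, and $g_j$ is a convergent power series. In Case 2 we have $g_j(s)=s^{1+\kappa}\psi_j(s^\alpha)$ with $\psi_j$ analytic and $\alpha>1$, so $g_j$ is of class $C^{1,\gamma}$ up to $s=0$.

For $s>0$ the point $Z(se_j)$ lies in $\overline\Omega$, and by Lemma \ref{conformal} it does not lie in $\Omega$. By Lemma \ref{projection} the obstacle touched there is $p^j$. Thus $\varGamma_j^+\subset\varGamma_j\cap\overline{T_+}$. In the same way we obtain curves $\varGamma_j^-\subset\varGamma_j\cap\overline{T_-}$. These inclusions show that the four curves meet only at the origin.

Conversely, by \eqref{close} any $z\in\varGamma\cap B_{1/4}$ is a limit of points of $\Omega\cap T_+$ or of $\Omega\cap T_-$, say of the former. These points eventually belong to $G$, so $z=Z(\zeta)$ with $\zeta=F(z)\in\overline{\cS_+}\cap B_{1/2}$. As $z\notin\Omega$, the point $\zeta$ lies on an edge, and $z\in\varGamma_1^+\cup\varGamma_2^+$.

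\textit{(iii)} By \eqref{expansion} and \eqref{Z}, $Z(\zeta)=c\,\zeta+o(|\zeta|)$ for some $c\in\mathbb C$ with $|c-1|\leq1/3$. So the tangent vectors of $\varGamma_1^+$ and $\varGamma_2^+$ at the origin are $ce_1$ and $ce_2$, and they form the angle $\vartheta$. The same holds for $\varGamma_1^-$ and $\varGamma_2^-$. By \eqref{curves} and \eqref{Z}, the tangent vectors of $\varGamma_j^+$ and $\varGamma_j^-$ can also be written as $e_j+t_+\bar e_j$ and $\bar e_j+t_-e_j$ with $t_\pm\in[-\frac13,\frac13]$. These are linearly independent, so $\varGamma_j$ has a corner.
\end{proof}

\begin{corollary}\label{maincor}
Let $u$ be a solution in $B_2$ that has a double-cone solution $\mu$ as a blow-up. Then $\mu$ is its only blow-up. There is $\rho\in(0,1]$ such that the free boundary in $B_{\rho/4}$ is as described in parts (ii) and (iii) of Theorem \ref{main}, and
\[
\|u_r-\mu\|_{L^\infty(B_1)}\leq C(\vartheta,\rho)\,r^\kappa\|u-\mu\|_{L^2(B_2)}\qquad\text{for }0<r\leq1 .
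\]
\end{corollary}

\begin{proof}
Choose $\rho$ with $\|u_\rho-\mu\|_{L^2(B_2)}\leq\delta$ and apply Theorem \ref{main} to $u_\rho$. Since $\mu$ is a blow-up of $u_\rho$, we have $u_0=\mu$. The estimate follows from part (i) and \eqref{scaling} for $r\leq\rho$, and from Lemma \ref{comparison} for $r\geq\rho$.
\end{proof}

\addcontentsline{toc}{section}{\numberline{}References}
\end{document}
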